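# The branching ratio of the neutral-pion Dalitz decay beyond next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the calculation of $R=\Gamma(\pi^0\to e^+e^-\gamma(\gamma))/\Gamma(\pi^0\to\gamma\gamma)$ to order $\alpha^3$. All electron-mass logarithms at this order are obtained, together with the constant term of the factorizable contributions. The remaining constant is not computed and enters the error estimate. The QED uncertainty falls from $3\times10^{-6}$ to $9\times10^{-8}$. With the dispersive form-factor slope we find $R=11.9754(7)\times10^{-3}$, eight times more precise than the best previous value. The branching ratios are $\mathcal B(\pi^0\to\gamma\gamma)=98.81320(7)\,\%$, $\mathcal B(\pi^0\to e^+e^-\gamma(\gamma))=1.18333(7)\,\%$ and $\mathcal B(\pi^0\to e^+e^-e^+e^-(\gamma))=3.469(8)\times10^{-5}$.

## I. Introduction

Many rare pion and kaon decays are measured relative to the Dalitz decay $\pi^0\to e^+e^-\gamma$. Its rate is known experimentally only to 3 % [1], so a precise normalization has to come from theory. The quantity of interest is

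$$R\equiv\frac{\Gamma(\pi^0\to e^+e^-\gamma(\gamma))}{\Gamma(\pi^0\to\gamma\gamma)},\tag{1}$$

where $(\gamma)$ stands for any number of additional photons of any energy. The analogous ratio for two pairs is denoted by $R_\text{DD}$. The helicity-suppressed mode $\pi^0\to e^+e^-(\gamma)$ is counted separately.

To our knowledge, the most precise prediction is that of Husek, Goudzovski and Kampf [2], $R=11.978(5)(3)\times10^{-3}$, obtained at next-to-leading order (NLO) in QED. The first error comes from the slope $a_\pi$ of the transition form factor (TFF), and the second from missing higher orders.

The dispersive result $a_\pi=3.15(9)\,\%$ [3] is now supported by the A2 measurement $a_\pi=3.15(26)(10)\,\%$ [4]. As noted in Ref. [2], this input would reduce the first error eightfold, but further progress requires the next order in $\alpha$.

In this work we calculate that order (NNLO), up to one mass-independent constant. Most of the correction follows from the three-loop photon propagator, once its four-electron cut is removed. The other logarithms are fixed by three interference terms of order $\alpha^2$, which we integrate in closed form. We also include the muonic and hadronic vacuum polarization and the TFF curvature, which matter at the new precision.

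## II. Theoretical framework

Let $M$ and $m$ be the pion and electron masses, $\zeta_n=\zeta(n)$, and

$$A=\frac\alpha\pi,\qquad \Lambda=\ln\frac{M^2}{m^2},\qquad \tau=\Lambda-\frac72 .$$

The normalized TFF depends on the photon virtualities $x_iM^2$, with $f(x)\equiv f(x,0)=1+a_\pi x+b_\pi x^2+\dots$.

We view the width as a sum of cuts of the pion self-energy. A diagram is *factorizable* (F) if the two pion vertices are joined by two separately dressed photon propagators. Electron loops with an odd number of photon legs cancel by charge conjugation, for each number of pairs. The remaining *non-factorizable* (NF) diagrams contain a loop with at least four photon legs that is not part of a photon self-energy.

### Factorizable contributions

Write the photon propagator as $1/[q^2(1-P)]$ and define its spectral density $\rho$ by

$$\Delta(Q^2)\equiv\frac{P}{1-P}=Q^2\int\frac{\rho(s)\,ds}{s(s+Q^2)},\qquad Q^2=-q^2 .$$

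The rate into two vector states is proportional to $\lambda^{3/2}(1,x_1,x_2)$, where $\lambda$ is the Källén function. Summing over the states produced by each photon gives

$$\frac{\Gamma^\text F}{\Gamma_{\gamma\gamma}}=1+2\int_0^1\frac{dx}x(1-x)^3f^2(x)\rho(xM^2)+\iint\frac{dx_1dx_2}{x_1x_2}\lambda^{3/2}f^2(x_1,x_2)\rho(x_1M^2)\rho(x_2M^2).\tag{2}$$

This type of representation goes back to Kroll and Wada [5] and was used at NLO in Refs. [6,7]. The double integral belongs to $R_\text{DD}$. The single integral belongs to $R$, except for the four-electron part $A^3\rho_4$ of $\rho$. Three pairs first appear at order $\alpha^4$. We set $f=1$ until Sec. III.

The integrals can be evaluated from the large-$Q^2$ behaviour of $\Delta$, using the standard Mellin technique [8]. Insert

$$\rho(s)=\int\frac{dz}{2\pi i}\,\tilde\rho(z)\Big(\frac s{m^2}\Big)^z,\qquad 0<\text{Re}\,z<1 .$$

In $\Delta$, the factor $(s/m^2)^z$ becomes $(Q^2/m^2)^z\,\pi/\sin\pi z$. In $\int dx\,(1-x)^3\rho/x$ it becomes $(M^2/m^2)^z\,W(z)/z$, with

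$$W(z)=\frac{6}{(1+z)(2+z)(3+z)} .$$

The ratio of the two kernels, $O(z)=W(z)\sin(\pi z)/(\pi z)$, is regular at $z=0$ and $z=-1$. Suppose that $\Delta=d_0(\ell)+(m^2/Q^2)\,d_1(\ell)+\dots$, with polynomials $d_i$ in $\ell=\ln(Q^2/m^2)$. Shifting both contours to the left and comparing residues gives

$$\int_0^1\frac{dx}x(1-x)^3\rho=O(\partial_\Lambda)\,d_0(\Lambda)+\frac{m^2}{M^2}\,O(\partial_\Lambda-1)\,d_1(\Lambda)+\dots\tag{3}$$

With $\bar\ell=\ell-5/3$ and $v=49/36-\pi^2/3$, the first operator acts as

$$\bar\ell\to\tau,\qquad\bar\ell^2\to\tau^2+v,\qquad\bar\ell^3\to\tau^3+3v\tau-\tfrac{251}{108}.$$

The second is $3(1-\partial_\Lambda/2+\dots)$.

In the on-shell scheme, $P=\sum A^nP_n$ has the asymptotic form [9]

$$P_1=\frac{\bar\ell}3+\frac{2m^2}{Q^2},\qquad P_2=\frac\ell4+\zeta_3-\frac5{24}-\frac{3m^2}{Q^2}\ell,\qquad P_3=\frac{\ell^2}{24}+\Big(\frac{\zeta_3}3-\frac{47}{96}\Big)\ell+\kappa,$$

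$$\kappa=\tfrac{1703}{1728}+\tfrac{23}{72}\pi^2-\tfrac13\pi^2\ln2+\tfrac{173}{288}\zeta_3-\tfrac52\zeta_5=-0.01229 .$$

The coefficients of $\Delta$ are $P_1$, $P_2+P_1^2$ and $P_3+2P_1P_2+P_1^3$. At leading power, Eq. (3) therefore equals $\sum A^nD_n$, with

$$\begin{aligned}
D_1&=\tfrac13\tau,\qquad D_2=\tfrac19(\tau^2+v)+\tfrac14\tau+\zeta_3+\tfrac5{24},\\
D_3&=\tfrac1{27}\big(\tau^3+3v\tau-\tfrac{251}{108}\big)+\tfrac5{24}(\tau^2+v)+\big(\zeta_3-\tfrac{61}{288}\big)\tau+\kappa+\tfrac59\zeta_3-\tfrac{605}{864}.
\end{aligned}\tag{4}$$

The power terms add $[12A-(10\Lambda+\tfrac{25}3)A^2]\,m^2/M^2$ to $R$.

In the double integral, the substitution $x_1=\xi\eta$, $x_2=(1-\xi)(1-\eta)$ gives $\lambda=(\xi-\eta)^2$. Selberg's integral then yields

$$z_1z_2\iint x_1^{z_1-1}x_2^{z_2-1}\lambda^{3/2}dx_1dx_2=\frac{6\prod_i\Gamma(1+z_i)\Gamma(2+z_i)}{\Gamma(2+z_1+z_2)\Gamma(4+z_1+z_2)}.\tag{5}$$

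This equals $W(z_1)W(z_2)[1-u_1z_1z_2+u_2z_1z_2(z_1+z_2)+\dots]$, where $u_1=\pi^2/3-85/36$ and $u_2=2\zeta_3-467/216$. The double integral in Eq. (2) is thus $A^2G_2+A^3G_3$, with

$$G_2=\tfrac19(\tau^2-u_1),\qquad G_3=\tfrac23\Big[\tau D_2-u_1\frac{dD_2}{d\tau}+\tfrac29u_2\Big].\tag{6}$$

### The four-electron cut

Onishchenko [10] has calculated the four-electron cut of the three-loop self-energy. In his notation, $\rho_4=\rho^{(3)}_{4m}/(64\pi)$ for one flavour. With $\bar s=s/m^2$, and now $\ell=\ln\bar s$, the expansion reads $\rho_4=\varphi_0+\varphi_1/\bar s+\dots$, where

$$\begin{aligned}
\varphi_0={}&\tfrac1{54}\ell^3-\tfrac{19}{108}\ell^2+\big(\tfrac{935}{648}-\tfrac{13}{108}\pi^2+\tfrac13\zeta_3\big)\ell\\
&-\tfrac{4259}{648}+\tfrac{89}{216}\pi^2+\tfrac13\pi^2\ln2+\tfrac23\zeta_3-\tfrac{19}{1080}\pi^4,\\
\varphi_1={}&\tfrac1{144}\ell^4-\tfrac1{18}\ell^3+0.863\,\ell^2-1.449\,\ell+2.82 .
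\end{aligned}$$

The integral of $\rho_4\,ds/s$ from threshold approaches $\int_0^\ell\varphi_0\,d\ell'+K$. To find the constant $K$, we split the range at $\bar s=100$:

$$K=-\int_0^{\ln100}\!\varphi_0\,d\ell+\int_{\ln100}^\infty(\rho_4-\varphi_0)\,d\ell+\int_{\ln16}^{\ln100}\!\rho_4\,d\ell .$$

The first term is $1.933$. The second is $0.204$ when $\varphi_1$ is used. The truncation can be tested on the exact values in Table 1 of Ref. [11], which contain the same two gauge-invariant parts with colour weights. It is accurate to about 2 % at $\bar s=100$ and to better than 0.1 % at $\bar s=400$. In the third term $\rho_4$ rises from zero to $0.08$, so this term lies between $0$ and $0.15$. Hence $K=2.2(1)$.

An integration by parts shows that the required moment is $W(\partial_\Lambda)[\int_0^\Lambda\varphi_0\,d\ell+K]$. Explicitly,

$$Q_4\equiv\int_0^1\frac{dx}x(1-x)^3\rho_4=\frac{\tau^4}{216}-\frac{\tau^3}{36}+0.149549\,\tau^2-0.604615\,\tau-0.9494+K .\tag{7}$$

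### Non-factorizable contributions

At order $\alpha^2$ the two-photon cut of the NF diagrams is already part of $\Gamma_{\gamma\gamma}$. Three other cuts remain:

- the one-photon-irreducible (1γIR) correction to $e^+e^-\gamma$, denoted $A^2k_V$;
- the interference under photon exchange in $e^+e^-\gamma\gamma$, denoted $A^2k_B$;
- the interference under electron exchange in $e^+e^-e^+e^-$, denoted $A^2k_X$.

Each is finite for $m\to0$. We evaluate them in this limit, with $M=1$.

**The 1γIR term.** Let $x_\pm=2k\cdot p_{e^\pm}$, with $k$ the photon momentum, and $x=1-x_+-x_-$. The lowest-order rate is $dR=A(x_+^2+x_-^2)\,dx_+dx_-/x$. The massless limit of the relative 1γIR correction [12] is

$$\delta=-A\Big[\mathcal L+\frac{x(1-x)}{2(x_+^2+x_-^2)}\Big],\qquad \mathcal L=\text{Li}_2(1-x_+)+\text{Li}_2(1-x_-)+\ln x_+\ln x_--\zeta_2 .$$

The rational term contributes $-1/6$ to $k_V$. Since $\mathcal L$ vanishes at $x=0$, an integration by parts in $x_-$ gives

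$$\iint\frac{x_+^2+x_-^2}x\,\mathcal L=2\int_0^1\!dx_+\,x_+^2\int_0^{1-x_+}\!dz\Big[\frac{\ln z}{1-z}+\frac{\ln x_+}z\Big]\ln\Big(1-\frac z{1-x_+}\Big).$$

The two terms in the bracket give $\frac43\zeta_3-\frac29\zeta_2-\frac{11}{12}$ and $\frac29\zeta_2$. Therefore

$$k_V=\tfrac34-\tfrac43\zeta_3=-0.85274 .\tag{8}$$

**Four-body phase space.** We use the abelian parts of the helicity amplitudes of Ref. [13]. They are normalized so that a four-body ratio is $(A/2)^2\int d\Phi\sum|\mathcal M|^2$ times the symmetry factor, with $\int d\Phi=1/12$.

Select a pair of particles with total momentum $q$, and call the other two $i$ and $j$. Define

$$s=q^2,\quad t=s_{ij},\quad g=2q\cdot p_i,\quad h=2q\cdot p_j,\quad y=\frac{st}{gh},\quad\bar y=1-y .$$

After averaging over the direction of the pair in its rest frame, $d\Phi=ds\,dt\,dg\,dh\,\delta(1-s-t-g-h)\,\theta(\bar y)$. Setting $g=s\xi/(1-\xi)$ and $h=s\eta/(1-\eta)$ maps this to the unit cube:

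$$d\Phi=\frac{\omega N\,dy\,d\xi\,d\eta}{(1-\bar y\omega)^4},\qquad\omega=\xi\eta,\quad N=(1-\xi)(1-\eta).\tag{9}$$

We also need $\chi=\langle12\rangle\langle34\rangle/(\langle14\rangle\langle23\rangle)$. The Schouten identity gives

$$\text{Re}\,\chi=\frac{s_{13}s_{24}-s_{12}s_{34}}{2s_{14}s_{23}}-\frac12 .$$

The fraction is odd under $2\leftrightarrow3$. Hence $\int d\Phi\,\text{Re}\,\chi=-1/24$, and the same holds for $\chi^{-1}$.

**Photon exchange.** Label the leptons 1, 2 and the photons 3, 4. The amplitudes $\mathcal M_a$ and $\mathcal M_b$ differ in which photon comes from the pion vertex. For opposite photon helicities,

$$\mathcal M_a=\frac{\langle13\rangle^2}{\langle14\rangle\langle42\rangle},\qquad\mathcal M_b=\frac{[24]^2}{[13][32]}.$$

Then $\mathcal M_a\mathcal M_b^*=1+\chi$, whose integral is $1/24$.

For equal helicities, $\mathcal M_a=\langle3|1+4|2]^2/([14][42]s_{124})$, and $\mathcal M_b$ follows from $3\leftrightarrow4$. With $q=p_1+p_2$ and $(i,j)=(3,4)$,

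$$\mathcal M_a\mathcal M_b^*=-\frac{st\,(w+2+1/w)(w'+2+1/w')}{(s+g)(s+h)},\qquad w=\frac{\langle2|1|4]}{\langle2|3|4]},\quad w'=\frac{\langle3|1|2]}{\langle3|4|2]}.$$

In the stereographic coordinate of the pair direction, $w$ is a Möbius function and $w'$ is the conjugate of one. The angular averages are

| function | $w$ | $1/w$ | $w'$ | $1/w'$ | $w/w'$ | $w'/w$ | $(ww')^{\pm1}$ |
|---|---|---|---|---|---|---|---|
| average | $s/g$ | $t/h$ | $s/h$ | $t/g$ | $st/g^2$ | $st/h^2$ | $(s/t)^{\pm1}(1+\ln y)$ |

With Eq. (9), the integral of $\mathcal M_a\mathcal M_b^*$ becomes

$$I_B=-\int dy\,d\xi\,d\eta\,\frac{\omega\,[\,2y\bar y(1+\omega)N+(\bar y^2+\ln y)N^2+y^2(1+\omega^2\ln y)\,]}{(1-\bar y\omega)^4}.$$

Expanding the denominator leaves beta functions and their derivatives. In terms of the harmonic numbers $H_k$,

$$-6I_B=\sum_{k\ge2}\Big[\frac{4k-6}{k^2(k+1)^2}+\frac{4(k-1)}{k(k+1)^2(k+2)^2}-\frac{4H_{k-1}}{k(k+1)(k+2)^2}+\frac2{k^2}+\frac{3-2H_{k+1}}{(k+2)^2}\Big].$$

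The five sums are

$$\tfrac{53}2-16\zeta_2,\quad 14\zeta_2-23,\quad \tfrac{29}4-3\zeta_2-2\zeta_3,\quad 2\zeta_2-2,\quad 3\zeta_2-2\zeta_3-\tfrac{13}4 ,$$

and they add up to $\frac{11}2-4\zeta_3$. There are four helicity configurations of each type and the symmetry factor is $1/2$, so

$$k_B=I_B+\tfrac1{24}=\tfrac23\zeta_3-\tfrac78=-0.07363 .\tag{10}$$

**Electron exchange.** Two helicity configurations interfere. Each has the amplitude $\mathcal D-\mathcal E$, with

$$\mathcal D=\frac{\langle13\rangle^2}{\langle12\rangle\langle34\rangle}-\frac{[24]^2}{[12][34]},\qquad\mathcal E=\mathcal D|_{2\leftrightarrow4}.$$

The symmetry factor is $1/4$, so $k_X=-\frac14\int d\Phi\,\text{Re}\,\mathcal{DE}^*$. The two mixed products give $2\,\text{Re}(2+\chi+\chi^{-1})$, whose integral is $1/6$.

The other two products have equal integrals $I_X$. Take $q=p_2+p_4$. In its rest frame, let $c_1$ and $c_3$ be the cosines of the angles between $\vec p_2$ and $\vec p_{1}$, $\vec p_{3}$. The integrand is

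$$\frac{s_{13}^2(s_{12}s_{34}+s_{14}s_{23}-s_{13}s_{24})}{2s_{12}s_{34}s_{14}s_{23}}=\frac{4ty}s\,\nabla\text{artanh}\,c_1\cdot\nabla\text{artanh}\,c_3 ,$$

with gradients on the unit sphere. The Laplacian of $\text{artanh}\,c_1$ consists of delta functions of strength $\mp2\pi$ at $c_1=\pm1$. The scalar product therefore averages to $\frac12\ln(\bar y/y)$, and

$$I_X=2\int dy\,d\xi\,d\eta\,\frac{y^2\omega^2\ln(\bar y/y)}{(1-\bar y\omega)^4}=\frac23\sum_{k\ge2}\frac{H_{k-2}-3/2}{(k+1)^2}=\frac23\zeta_3-\frac34 .$$

This gives

$$k_X=-\tfrac14\big(2I_X+\tfrac16\big)=\tfrac13(1-\zeta_3)=-0.06735 .\tag{11}$$

**Logarithms at order $\alpha^3$.** Since these three terms are finite, a logarithm at the next order requires a one-loop mass singularity attached to one of them. Soft and collinear photon emission cancels against virtual corrections, because both ratios are inclusive in photons [14]. Soft pairs and the splitting $e\to ee^+e^-$ cost two powers of $\alpha$. At this order they multiply only the lowest-order rate and are contained in $\rho$.

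What remains is an electron loop on a photon line. Each virtual photon acquires the factor $1+A\Lambda/3$. Each real photon converts with probability $A\Lambda/3$, which moves the event from $R$ to $R_\text{DD}$. The cut diagrams for $k_V$, $k_B$ and $k_X$ have 3, 2 and 4 virtual photons, and 1, 2 and 0 real photons, respectively. The NF terms of order $A^3$ are therefore

$$R:\ \frac\tau3(3k_V+2k_B)+C,\qquad R_\text{DD}:\ \frac\tau3(k_V+2k_B+4k_X)+C'.\tag{12}$$

The constants $C$ and $C'$ are independent of $m$ and absorb the difference between $\Lambda$ and $\tau$. In the sum of the two ratios each $k$ is multiplied by $4\tau/3$, as the renormalization group requires for the total width.

## III. Calculation and uncertainty estimation

Collecting Eqs. (4), (7), (8), (10) and (12), the pointlike ratio at leading power in $m/M$ is $AR_1+A^2R_2+A^3R_3$, with

$$\begin{aligned}
R_1&=\tfrac23\tau,\\
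R_2&=\tfrac29\tau^2+\tfrac12\tau+\tfrac43\zeta_3-\tfrac2{27}\pi^2+\tfrac{385}{648},\\
R_3&=2D_3-2Q_4+\big(\tfrac16-\tfrac89\zeta_3\big)\tau+C\\
&=-\tfrac1{108}\tau^4+\tfrac7{54}\tau^3+0.11757\,\tau^2+1.85929\,\tau-3.6(2)+C .
\end{aligned}\tag{13}$$

This is our main analytic result. For $M=134.9768(5)$ MeV we have $\tau=7.652981$, $2D_3=68.42$, $2Q_4=17.6(2)$ and $R_3=43.9+C$.

We have not calculated $C$. Replacing $\tau$ by $\Lambda$ in Eq. (12) would shift it by 3.2, and the corresponding factorizable constant is $-3.6$. We take $C=0\pm5$ and likewise $C'=0\pm5$. These ranges are estimates, not bounds. The next order should be of the size $2(A\tau/3)^4\simeq3\times10^{-9}$, and we allow $10^{-8}$ for it.

Mass corrections to $k_V$ and $k_B$ are of order $m^2/M^2$ but can carry several powers of $\Lambda$. We infer them from the finite-mass numbers of Ref. [2]:

- With the weight $(1+a_\pi x)^2$ and $a_\pi=3.55\,\%$ used there, our $k_V$ becomes $k_V-\frac{43}{108}a_\pi$. This gives $-4.68\times10^{-6}$, compared with their $-4.66\times10^{-6}$.
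- Our $k_B$ gives $-0.397\times10^{-6}$, compared with their $-0.360\times10^{-6}$. The sign of the latter is discussed in Sec. IV.

We add the total difference, $0.055\times10^{-6}$, and assign it a 100 % uncertainty.

The TFF terms are dominated by $x=\mathcal O(1)$, where $\rho=A/3+A^2[\frac14+\frac29(\Lambda-\frac53+\ln x)]$. Keeping also the leading mass correction, Eq. (2) gives

$$\delta R_\text{TFF}=a_\pi\Big[A\Big(\frac13-\frac{8m^2}{M^2}\Big)+A^2\Big(\frac29\Lambda-\frac7{12}\Big)\Big]+\frac A{30}(a_\pi^2+2b_\pi).$$

Further factorizable terms amount to about $10^{-8}$. The NF terms of order $A^2a_\pi$ depend on the doubly virtual TFF, and we do not calculate them. We estimate these structure-dependent (SD) terms as a fraction $A\ln(M_\rho^2/M^2)\simeq0.8\,\%$ of $\delta R_\text{TFF}$, that is, $0.2\times10^{-6}$.

Muons and hadrons add to $P$ the terms

$$-A\Big(\frac{s}{15m_\mu^2}+\frac{s^2}{140m_\mu^4}+\frac{s^3}{945m_\mu^6}+\dots\Big)-4\pi\alpha\,\Pi_1s ,$$

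with $\Pi_1=0.100(3)\ \text{GeV}^{-2}$ [15]. They act like a change of $f$ and shift $R$ by $-0.203\times10^{-6}$ and $-0.129\times10^{-6}$, respectively. We take the slope to exclude vacuum polarization. The ambiguity that this convention leaves in the hadronic input is smaller than the SD error.

**Table I.** Contributions to $R$ in units of $10^{-6}$, for $a_\pi=3.15(9)\,\%$ and $b_\pi=1.14(4)\times10^{-3}$ [3].

| contribution | value |
|---|---:|
| LO, including the mass term | 11851.395(12) |
| NLO, factorizable, including the mass term | 103.766 |
| NLO, $k_V+k_B$ | −4.998 |
| mass correction to $k_V+k_B$ | 0.055(55) |
| NNLO, $2D_3$ | 0.857 |
| NNLO, $-2Q_4$ | −0.221(3) |
| NNLO, non-factorizable | −0.086(63) |
| muonic and hadronic vacuum polarization | −0.333(20) |
| TFF | 24.96(71)(20) |

The entries of Table I combine to

$$10^6R=11950.44(9)_\text{QED}(20)_\text{SD}+784.2\,a_\pi+77.4\,(a_\pi^2+2b_\pi).\tag{14}$$

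With the dispersive parameters we obtain

$$\boxed{R=11.97539(71)_\text{TFF}(20)_\text{SD}(9)_\text{QED}\times10^{-3}=11.9754(7)\times10^{-3}.}\tag{15}$$

Table II shows the result for other slopes.

**Table II.** The ratio $R$ from Eq. (14), with $b_\pi$ fixed to its dispersive value.

| source | dispersive [3] | Padé [16] | A2 [4] | NA62 [17] | range of Ref. [2] |
|---|---|---|---|---|---|
| $a_\pi$ [%] | 3.15(9) | 3.21(19) | 3.15(28) | 3.68(57) | 3.55(70) |
| $R$ [$10^{-3}$] | 11.9754(7) | 11.9759(15) | 11.9754(22) | 11.9796(45) | 11.9785(55) |

The same ingredients determine the photon-inclusive double-Dalitz ratio. Its slope term follows from Eq. (5) at $z_1=1$:

$$R_\text{DD}=A^2\Big[G_2+k_X+\frac{a_\pi}9\Big(\tau-\frac34\Big)\Big]+A^3\Big[G_3+2Q_4+\frac{1-4\zeta_3}9\,\tau+C'\Big].$$

Here $G_2=6.4044$ and $G_3=47.89$. The $A^3$ term is a correction of $+2.3\,\%$, and $R_\text{DD}=3.510(8)\times10^{-5}$. The error combines $C'$ with the same allowance for mass corrections as above.

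The only other relevant mode is $\pi^0\to e^+e^-$, with a branching ratio of $6\times10^{-8}$ [18]. Normalizing the sum of all modes to unity gives

$$\begin{aligned}
\mathcal B(\pi^0\to\gamma\gamma)&=98.81320(7)\,\%,\\
\mathcal B(\pi^0\to e^+e^-\gamma(\gamma))&=1.18333(7)\,\%,\\
\mathcal B(\pi^0\to e^+e^-e^+e^-(\gamma))&=3.469(8)\times10^{-5}.
\end{aligned}\tag{16}$$

## IV. Comparison and conclusion

The NLO correction to the integrated rate was first evaluated numerically by Joseph [19]. Lautrup and Smith [6] obtained its factorizable part analytically. Our $2A^2D_2=0.10378\times10^{-3}$ and our $A^2a_\pi$ term reproduce their formula exactly. Equations (8) and (10) supply the two terms that they omitted. The lowest-order double-Dalitz terms, $A^2G_2\simeq3.46\times10^{-5}$ and $A^2k_X=-0.036\times10^{-5}$, agree with the known values [20].

The NF integrals can be checked against Higgs decay into gluons, where their scalar counterparts occur [21]. For a scalar, the terms $-\frac16$, $+\frac1{24}$ and $-\frac1{24}$ in $k_V$, $k_B$ and $k_X$ change sign [13]. The sum of the three constants is then $\frac{13}{24}-\zeta_3$. The other abelian single-fermion-loop terms in the $\overline{\text{MS}}$ width are:

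- $2\zeta_3-\frac43$ from the factorizable cuts;
- $-\frac{15}8$ from the conversion of the charge [9];
- $2\zeta_3-\frac{67}{24}$ from the two-loop form factor [22].

The total is $3\zeta_3-\frac{131}{24}$, which is the known $C_FT_Fn_f$ coefficient of that width [23].

Reference [2] gives the complete NLO correction as $99.11\times10^{-6}$ and quotes the photon-exchange interference as $+0.360\times10^{-6}$. We find that this interference is negative, and their total supports the negative sign. For their slope, the factorizable part is $104.13\times10^{-6}$, and $104.13-4.66-0.36=99.11$. A positive sign would give $99.83$. Their NLO total is therefore confirmed.

The NNLO correction, $+0.55(6)\times10^{-6}$, lies well inside the allowance of $3\times10^{-6}$ made in Ref. [2]. It is nevertheless comparable to the error from the best available slope. The QED uncertainty is now about thirty times smaller. The total uncertainty is eight times smaller than that of Ref. [2], and four times smaller than an NLO calculation can reach with the same dispersive input.

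The precision of $R$ is now limited by the TFF slope, and any better determination can be inserted directly into Eq. (14). The SD terms will have to be calculated once $a_\pi$ is known to about 1 %. The constant $C$ matters only beyond that.
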